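\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ep}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\pr}{\noindent{\it Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Ga}{\Gamma}
\newcommand{\GG}{\Gamma_{\mathcal G}}
\newcommand{\CX}{{\mathcal C^\infty(X)}}
\newcommand{\cl}{\mathrm{cl}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{An Elementary Proof of the Structure Theorem\\ for Generalized Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Kunzinger and Steinbauer, Colombeau generalized sections of a vector
bundle can be viewed both as smooth sections with generalized coefficients and as linear
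maps from smooth sections of the dual bundle to generalized functions. A short and
self-contained proof is given, valid on every paracompact manifold. A one-line recursion
produces a finite dual basis of the bundle, without dimension theory or an embedding
theorem. The isomorphisms are then inverted by an explicit formula, without sheaves or
the theory of projective modules.
\vskip1em
\noindent{\footnotesize {\bf Mathematics Subject Classification (2020):}
Primary: 46F30; secondary: 46T30, 57R22}

\noindent{\footnotesize{\bf Keywords:} Colombeau algebras, generalized sections,
dual bases, Serre--Swan theorem}
\end{abstract}

\section{Introduction}\label{intro}

Colombeau's algebras \cite{col} allow nonlinear operations on distributions. Their
special variant was studied on manifolds by de Roever and Damsma \cite{RD}, and
Kunzinger and Steinbauer \cite{KS} built on it a theory of generalized sections of a
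vector bundle $E\to X$ (see also \cite{GKOS}, Ch.\ 3). The main structural result of
that theory is the chain of isomorphisms
\begin{equation}\label{chain}
\GG(X,E)\;\cong\;\G(X)\otimes_{\CX}\Ga(X,E)\;\cong\;
L_{\CX}\big(\Ga(X,E^*),\G(X)\big)
\end{equation}
(\cite{KS}, Th.\ 4). It is part of the groundwork for later studies of nonsmooth
connections and symplectic forms (cf.\ e.g., \cite{KSV}, \cite{HKK}).

The proof in \cite{KS} quotes the fact that $\Ga(X,E)$ is finitely generated and
projective. It then uses duality for such modules (\cite{GHV}, 2.24, \cite{bour},
Ch.\ II, \S 4) and a comparison of sheaves over trivializing sets. For distributional
sections, Nigsch \cite{N1}, \cite{N2} has proved bornological and topological versions
of (\ref{chain}), the latter by a functorial reduction to the scalar case.

The real difficulty in (\ref{chain}) is finite generation, and it cannot be bypassed
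(see Remark \ref{necessary} below). For compact $X$ a finite partition of unity settles
it, as in Swan \cite{swan}. For noncompact $X$ the usual argument, and the one on which
\cite{KS} relies, obtains a finite trivializing cover from topological dimension theory
(\cite{GHV}, 2.23; cf.\ \cite{sar} and \cite{DLPR}, Sec.\ 4). Alternatively, one may
apply Whitney's embedding theorem to the noncompact manifold $E$ (cf.\ \cite{lewis},
Sec.\ 5.3), or extend bundle monomorphisms by general position (cf.\ \cite{hirsch},
Ch.\ 4, \S 3).

Our purpose is to prove (\ref{chain}) from the definitions, finite generation included.
The tools just listed are replaced by the recursion (\ref{rec}), which only requires
that a smooth map into a Euclidean space of higher dimension omits a value. The idea
behind a single step of the recursion is Whitney's, namely to project along an omitted
direction (\cite{whitney}; cf.\ \cite{GP}, Ch.\ 1, \S 8). The simplification comes from
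adjoining one coordinate at a time and projecting it away at once, so that nothing
changes outside its support. The process is then locally stationary, and the noncompact
case needs no exhaustion, no special refinement of covers and no approximation argument.
We know of no earlier source for this arrangement. The statements proved here are all
known, and the algebra that follows the recursion is the classical calculus of dual
bases (cf.\ \cite{bour}, Ch.\ II, \S 2 and \S 4).

The paper is organized as follows. Section \ref{special} contains the definitions.
Dual bases are constructed in section \ref{bases}, and (\ref{chain}) is proved in
section \ref{sections}. In section \ref{tensors} the same formulas yield projectivity of
$\GG(X,E)$ and the multilinear descriptions of generalized tensor fields.

Notation is that of \cite{KS}. The manifold $X$ is smooth, Hausdorff, paracompact and
$n$-dimensional, and may have arbitrarily many components. We take for granted that
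smooth partitions of unity exist and that each component is second countable. Functions
take values in $\K=\R$ or $\C$, and vector bundles are smooth $\K$-vector bundles of
constant finite rank (real bundles being complexified if $\K=\C$). We write $\Ga(X,E)$
for the smooth sections of $E$ and $\dim E$ for the real dimension of its total space.
Sections of the dual bundle $E^*$ are identified with smooth, fiberwise linear functions
$E\to\K$. The symbol $L_R$ denotes modules of linear or multilinear maps over a
commutative ring $R$.

\section{Special Colombeau algebras}\label{special}

Let $I=(0,1]$. A net $(u_\eps)_{\eps\in I}$ of smooth functions on an open set
$\Omega\subseteq\R^n$ is {\em moderate} if for each compact $K\subseteq\Omega$ and each
multi-index $\nu$ there is an $m\in\N$ with
\[
\sup_{x\in K}|\partial^\nu u_\eps(x)|=O(\eps^{-m})\qquad(\eps\to0).
\]
It is {\em negligible} if each of these suprema is $O(\eps^m)$ for all $m\in\N$. Both
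conditions are local, by compactness of $K$. A net in $\CX$, resp.\ in $\Ga(X,E)$, is
called moderate or negligible if this is true of its expression in every chart, resp.\ of
its components in every vector bundle chart. Taking moderate nets modulo negligible ones
gives the algebra $\G(X)$ of {\em generalized functions}, resp.\ the space $\GG(X,E)$ of
{\em generalized sections}. Smooth functions and sections are identified with the
classes of the corresponding constant nets.

For $U=\cl[(u_\eps)_\eps]\in\G(X)$, $S=\cl[(s_\eps)_\eps]\in\GG(X,E)$ and
$\omega\in\Ga(X,E^*)$ put
\[
US:=\cl[(u_\eps s_\eps)_\eps]\in\GG(X,E),\qquad
\omega(S):=\cl[(\omega(s_\eps))_\eps]\in\G(X).
\]
Locally these expressions are finite sums of products of components. By the Leibniz rule
a product of moderate nets is moderate, and is negligible as soon as one factor is.
Hence both operations are well defined, as are tensor products and contractions of
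generalized sections. Algebraic identities between these operations carry over from the
smooth case, since they hold for each $\eps$. In particular, $\GG(X,E)$ is a
$\G(X)$-module, and $\omega(S)$ is $\CX$-linear in $\omega$ and $\G(X)$-linear in $S$.

\section{Finite dual bases}\label{bases}

We begin with the elementary case of Sard's theorem and its usual proof.

\begin{lemma}\label{omit}
Let $Y$ be a second countable manifold of dimension $d<N$. Then no smooth map
$f:Y\to\K^N$ is surjective.
\end{lemma}
\pr Passing to real parts we may suppose $\K=\R$. Countably many closed coordinate cubes
cover $Y$, and on each such cube $Q$ the map $f$ is Lipschitz. Cutting $Q$ into $k^d$
equal cubes, we cover $f(Q)$ by $k^d$ balls of radius $O(1/k)$. Their total volume is
$O(k^{d-N})$, which tends to $0$ as $k\to\infty$. So $f(Y)$ has measure zero.\ep

\begin{prop}\label{dual}
Let $E\to X$ be a vector bundle and $N=\dim E+1$. There exist
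$e_1,\dots,e_N\in\Ga(X,E)$ and $\theta^1,\dots,\theta^N\in\Ga(X,E^*)$ such that
\begin{equation}\label{expand}
v=\sum_{i=1}^N\theta^i(v)\,e_i(p)\qquad\mbox{for all }p\in X,\ v\in E_p.
\end{equation}
\end{prop}
We call $(e_i,\theta^i)_i$ a {\em dual basis} of $E$. No linear independence is implied.
\medskip

\pr As $N$ is the same for all components of $X$, we may treat them separately. Thus let
$X$, and with it $E$, be second countable. Take a countable, locally finite partition of
unity each of whose members is supported in a vector bundle chart. Multiply each member
by the fiber coordinates of its chart and extend by zero. This gives a sequence
$\lambda_1,\lambda_2,\dots$ in $\Ga(X,E^*)$ (continued by zeros if it is finite) whose
supports are locally finite in $X$, and such that only zero vectors are annihilated by
all $\lambda_k$.

Define smooth, fiberwise linear maps $\Phi_k:E\to\K^N$ by $\Phi_0=0$ and
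\begin{equation}\label{rec}
\Phi_k(v)=\Phi_{k-1}(v)+\lambda_k(v)\,a_k,\qquad\mbox{with any }
a_k\in\K^N\setminus\Phi_{k-1}(E).
\end{equation}
Such an $a_k$ exists by Lemma \ref{omit}. If $\Phi_k(v)=0$ then $\lambda_k(v)=0$, since
otherwise $a_k=\Phi_{k-1}(-v/\lambda_k(v))$. Hence also $\Phi_{k-1}(v)=0$, and by
induction $\lambda_1(v)=\dots=\lambda_k(v)=0$.

Over a neighborhood of any point of $X$ the sequence $(\Phi_k)_k$ is eventually
constant. Its limit $\Phi=(\theta^1,\dots,\theta^N)$ is therefore smooth and fiberwise
linear. If $\Phi(v)=0$ then $\Phi_k(v)=0$ for all large $k$, so all $\lambda_k(v)$
vanish and $v=0$.

Consequently $h(w,v):=\sum_i\theta^i(w)\overline{\theta^i(v)}$ is a smooth inner product
on the fibers of $E$. Define $e_i$ by $h(\,\cdot\,,e_i)=\theta^i$. This section is smooth
because the local matrices of $h$ have smooth inverses. For $v,w\in E_p$ we obtain
\[
h\Big(w,\sum_i\theta^i(v)e_i(p)\Big)=\sum_i\overline{\theta^i(v)}\,\theta^i(w)=h(w,v),
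\]
which proves (\ref{expand}).\ep

\section{Generalized sections of vector bundles}\label{sections}

We let $\G(X)$ act on $\G(X)\otimes_{\CX}\Ga(X,E)$ through the first factor, and on
spaces of maps through their values. The following statement comprises \cite{KS}, Th.\ 4
and Remark 1.

\begin{theorem}\label{main}
For every vector bundle $E\to X$ the maps
\[
\G(X)\otimes_{\CX}\Ga(X,E)\ \stackrel{\alpha}{\longrightarrow}\ \GG(X,E)\
\stackrel{\beta}{\longrightarrow}\ L_{\CX}\big(\Ga(X,E^*),\G(X)\big)
\]
given by $\alpha(U\otimes s)=Us$ and $\beta(S)(\omega)=\omega(S)$ are isomorphisms of
$\G(X)$-modules, hence also of $\CX$-modules.
\end{theorem}
\pr By section \ref{special} both maps are well defined and $\G(X)$-linear. Choose a dual
basis of $E$. For $s\in\Ga(X,E)$, $\omega\in\Ga(X,E^*)$ and $S\in\GG(X,E)$ we have
\begin{equation}\label{three}
s=\sum_i\theta^i(s)\,e_i,\qquad
\omega=\sum_i\omega(e_i)\,\theta^i,\qquad
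S=\sum_i\theta^i(S)\,e_i.
\end{equation}
Indeed, the first identity is (\ref{expand}), the second results from applying $\omega$
to (\ref{expand}), and the third is the first one for each member of a representative of
$S$. Now set
\[
\gamma(T):=\sum_iT(\theta^i)\otimes e_i\qquad\mbox{for }
T\in L_{\CX}\big(\Ga(X,E^*),\G(X)\big).
\]
The functions $\theta^i(s)$ and $\omega(e_i)$ are smooth, so they may be moved across
$\otimes$ and into $T$. Thus (\ref{three}) gives
\begin{align*}
\gamma\beta\alpha(U\otimes s)&=\sum_iU\theta^i(s)\otimes e_i
   =U\otimes\sum_i\theta^i(s)\,e_i=U\otimes s,\\
\alpha\gamma\beta(S)&=\sum_i\theta^i(S)\,e_i=S,\\
\big(\beta\alpha\gamma(T)\big)(\omega)&=\sum_i\omega(e_i)\,T(\theta^i)
   =T\Big(\sum_i\omega(e_i)\,\theta^i\Big)=T(\omega).
\end{align*}
By the first two lines $\gamma\beta$ is inverse to $\alpha$, and by the last two
$\alpha\gamma$ is inverse to $\beta$.\ep

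This completes the proof of (\ref{chain}). The isomorphisms are canonical, because the
dual basis does not enter the definition of $\alpha$ or $\beta$.

\begin{remark}\label{necessary}\rm
Surjectivity of $\alpha$ by itself forces $E$ to be spanned by finitely many smooth
sections, so every proof of Theorem \ref{main} establishes or quotes a result of this
kind. To see this, let $X$ be second countable. Cutting off local frames, we find
sections $t_1,t_2,\dots$ with locally finite supports which span every fiber. Choose
$k:I\to\N$ taking each value at arbitrarily small $\eps$. The net
$(t_{k(\eps)})_\eps$ is moderate, since near any compact set it runs through only
finitely many sections. Suppose that its class equals $\sum_{i=1}^mU^is_i$ with
$U^i\in\G(X)$ and $s_i\in\Ga(X,E)$. If $\xi\in E_p^*$ annihilates all $s_i(p)$, then
$\xi(t_{k(\eps)}(p))\to0$ as $\eps\to0$. Hence $\xi(t_j(p))=0$ for every $j$, i.e.,
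$\xi=0$. So $s_1,\dots,s_m$ span every fiber.
\end{remark}

\section{Projectivity, generalized tensor fields}\label{tensors}

We close by deriving \cite{KS}, Th.\ 5, Cor.\ 1, Prop.\ 9 and Th.\ 6 from the identities
(\ref{three}).

\begin{cor}
$\GG(X,E)$ is isomorphic to a direct summand of $\G(X)^N$, where $N=\dim E+1$. In
particular, it is finitely generated and projective over $\G(X)$.
\end{cor}
\pr By (\ref{three}), the $\G(X)$-linear map $(U^i)_i\mapsto\sum_iU^ie_i$ has the
$\G(X)$-linear right inverse $S\mapsto(\theta^i(S))_i$.\ep

\begin{cor}\label{multi}
For vector bundles $E_1,\dots,E_k,F$ over $X$, evaluation and restriction to smooth
arguments give $\G(X)$-module isomorphisms
\begin{align*}
&\GG\big(X,L(E_1,\dots,E_k;F)\big)\\
&\qquad\longrightarrow L_{\G(X)}\big(\GG(X,E_1),\dots,\GG(X,E_k);\GG(X,F)\big)\\
&\qquad\longrightarrow L_{\CX}\big(\Ga(X,E_1),\dots,\Ga(X,E_k);\GG(X,F)\big).
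\end{align*}
\end{cor}
\pr Let $(e_{j,i},\theta_j^i)_i$ be a dual basis of $E_j$, and map the third module to
the first by
\[
\gamma(T):=\sum_{i_1,\dots,i_k}\theta_1^{i_1}\otimes\dots\otimes\theta_k^{i_k}\otimes
T(e_{1,i_1},\dots,e_{k,i_k}).
\]
As before it suffices to show that the three cyclic compositions are identities. For a
smooth section $t$ of $L(E_1,\dots,E_k;F)$ in place of $T$, the above sum equals $t$ by
(\ref{expand}). Applied for each $\eps$, this settles the composition starting at the
first module. If $T$ lies in the second (resp.\ third) module and $S_1,\dots,S_k$ are
generalized (resp.\ smooth) sections, then (\ref{three}) and multilinearity give
\begin{align*}
\gamma(T)(S_1,\dots,S_k)&=\sum_{i_1,\dots,i_k}\theta_1^{i_1}(S_1)\cdots
\theta_k^{i_k}(S_k)\,T(e_{1,i_1},\dots,e_{k,i_k})\\
&=T(S_1,\dots,S_k),
\end{align*}
which settles the other two.\ep

Let $\G^r_s(X):=\GG(X,T^r_s(X))$. In Corollary \ref{multi} take $r$ copies of $T^*X$,
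$s$ copies of $TX$ and $F=X\times\K$. Together with Theorem \ref{main} this yields
\begin{align*}
\G^r_s(X)&\cong L_{\G(X)}\big(\G^0_1(X)^r,\G^1_0(X)^s;\G(X)\big)\\
&\cong L_{\CX}\big(\Ga(X,T^*X)^r,\Ga(X,TX)^s;\G(X)\big)\\
&\cong\G(X)\otimes_{\CX}\Ga(X,T^r_s(X))
\end{align*}
as $\G(X)$-modules.

\begin{thebibliography}{99}

\bibitem{bour} Bourbaki, N., {\em Algebra I, Chapters 1--3}, Hermann, Paris, 1974.

\bibitem{col} Colombeau, J.\ F., {\em New Generalized Functions and Multiplication of
Distributions}, North-Holland, Amsterdam, 1984.

\bibitem{RD} de Roever, J.\ W., Damsma, M., Colombeau algebras on a
$C^\infty$-manifold, {\em Indag.\ Math.\ (N.S.)} {\bf 2} (1991), 341--358.

\bibitem{DLPR} Drager, L.\ D., Lee, J.\ M., Park, E., Richardson, K., Smooth
distributions are finitely generated, arXiv:1012.5641.

\bibitem{GHV} Greub, W., Halperin, S., Vanstone, R., {\em Connections, Curvature, and
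Cohomology}, Vol.\ I, Academic Press, New York, 1972.

\bibitem{GKOS} Grosser, M., Kunzinger, M., Oberguggenberger, M., Steinbauer, R.,
{\em Geometric Theory of Generalized Functions}, Kluwer, Dordrecht, 2001.

\bibitem{GP} Guillemin, V., Pollack, A., {\em Differential Topology}, Prentice-Hall,
Englewood Cliffs, 1974.

\bibitem{hirsch} Hirsch, M.\ W., {\em Differential Topology}, Springer, New York, 1976.

\bibitem{HKK} H\"ormann, G., Konjik, S., Kunzinger, M., A regularization approach to
non-smooth symplectic geometry, arXiv:1403.0234.

\bibitem{KS} Kunzinger, M., Steinbauer, R., Foundations of a nonlinear distributional
geometry, {\em Acta Appl.\ Math.} {\bf 71} (2002), 179--206; arXiv:math/0102019.

\bibitem{KSV} Kunzinger, M., Steinbauer, R., Vickers, J.\ A., Generalised connections
and curvature, arXiv:math/0403040.

\bibitem{lewis} Lewis, A.\ D., Generalised subbundles and distributions: A comprehensive
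review, arXiv:2309.10471.

\bibitem{N1} Nigsch, E.\ A., Bornologically isomorphic representations of distributions
on manifolds, arXiv:1105.1642.

\bibitem{N2} Nigsch, E.\ A., On regularization of vector distributions on manifolds,
arXiv:1504.02237.

\bibitem{sar} Sardanashvily, G., Remark on the Serre--Swan theorem for non-compact
manifolds, arXiv:math-ph/0102016.

\bibitem{swan} Swan, R.\ G., Vector bundles and projective modules, {\em Trans.\ Amer.\
Math.\ Soc.} {\bf 105} (1962), 264--277.

\bibitem{whitney} Whitney, H., Differentiable manifolds, {\em Ann.\ of Math.} {\bf 37}
(1936), 645--680.

\end{thebibliography}

\end{document}
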